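# Tractability of STP and MJN languages by comparing labels on a cycle

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a valued constraint satisfaction problem (VCSP) one minimises a sum of cost functions, which may take infinite values, over a finite domain. Kolmogorov and Živný (2010) proved that a language is tractable if it admits a symmetric tournament pair (STP) multimorphism on some pairs of labels and a majority-majority-minority (MJN) multimorphism on the remaining pairs. Thapper and Živný (ICALP'15) later gave a shorter proof through the Sherali-Adams relaxation.

We give an elementary proof based on one inequality in two variables. The binary multimorphism defines a directed graph on each domain, and two labels on a cycle of this graph can be compared after the other variables have been fixed greedily. The comparison is a submodular minimisation, and the worse label is deleted. The proof uses no linear programming, and it does not assume the tractability of STP languages, which it yields as a special case.

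## 1 Introduction

The constraint satisfaction problem (CSP) asks for an assignment of labels to variables that satisfies given constraints. Its optimisation version, the *valued* CSP, replaces constraints with cost functions and asks for an assignment of minimum total cost. Much work has gone into identifying the sets of cost functions, or *languages*, for which this can be done in polynomial time.

Such languages are often described by systems of inequalities called *multimorphisms* [6], of which submodularity is the best-known example. This paper concerns a class defined by two multimorphisms, an STP and an MJN, acting on complementary sets of pairs of labels. Unless P = NP, it contains every tractable language that includes all unary cost functions [13].

**Related work** Cohen *et al.* proved tractability for the MJN multimorphism in [6]. The STP case was settled in [5] by a reduction to submodular minimisation that uses modular decompositions. Kolmogorov and Živný [12, 13] proved the combined result. They repeatedly modify the binary multimorphism until it becomes an STP, justify each modification by a structural analysis and an induction on pairs of assignments, and then apply [5].

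The simplest earlier proof that we know is due to Thapper and Živný [16, 17], and it covers many more languages. It makes the supports of an optimal Sherali-Adams solution closed under suitable operations, finds an assignment within these supports by the bounded width theorem [2, 3], and proves this assignment optimal by linear programming duality. For the present class the bounded width theorem can be replaced with Theorem 3 below and its proof by local consistency, but the analysis of the linear program is still needed. Tractability also follows from the general theorem of Kolmogorov, Krokhin and Rolínek [10].

**Contributions** We prove the theorem of [12] directly from two classical algorithms: the satisfiability test for relations with a majority polymorphism, and submodular minimisation. No new multimorphism, relaxation or decomposition of the instance is constructed. We regard a non-commutative pair of labels as a directed cycle of length two, which lets us treat it in the same way as a cycle of a tournament. If fixing a variable leaves all labels of a cycle feasible, then it changes their optimal costs by the same amount. We may therefore fix variables for as long as some cycle survives, and at that point two labels on the cycle can be compared by submodular minimisation. To our knowledge this reduction is new.

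Several ingredients come from earlier work. The majority polymorphism in Section 5.1 is a variant of the one in [12], which follows Takhanov [15]. Inequality (3) is a two-variable form of the arguments in [12, Proposition 13 and Lemma 15]. The fact that cost functions degenerate on the cycles of a tournament goes back to [5] and is also exploited in [11]. Deleting labels after solving restricted instances is familiar from algorithms for conservative CSPs [1, 4]. Labels whose costs differ by a constant are pruned, in the finite-valued setting, in [8].

**Organisation of the paper** Section 2 gives the definitions and the two results that we rely on. Section 3 states the theorem, Section 4 presents the algorithm, and Section 5 contains the proofs.

## 2 Background and notation

A *cost function* maps tuples of *labels* from finite domains to $\overline{\mathbb R}_+=\mathbb R_+\cup\{\infty\}$. We write $\operatorname{dom} f$ for the set of tuples on which $f$ is finite, and call these tuples *feasible*. A *language* $\Gamma$ is a set of cost functions. As in [12], costs are real numbers on which arithmetic is exact, and different variables may have different domains.

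**Definition 1.** *An instance of* $\mathsf{VCSP}(\Gamma)$ *consists of a finite set of nodes $V$, a finite domain $D_i$ for each $i\in V$, and a function*

$$f(\boldsymbol x)=\sum_{t\in T} f_t\big(x_{i(t,1)},\dots,x_{i(t,m_t)}\big),\qquad \boldsymbol x\in\mathcal D=\prod_{i\in V}D_i,$$

*with all $f_t\in\Gamma$. The task is to find a minimiser of $f$. Language $\Gamma$ is* tractable *if this takes polynomial time for each finite subset of $\Gamma$.*

Operations act on tuples component-wise. An operation may depend on the node, and we omit the node from the notation.

**Definition 2.** *A pair $\langle\sqcap,\sqcup\rangle$ of binary operations and a triple $\langle \mathtt{Mj}^1,\mathtt{Mj}^2,\mathtt{Mn}^3\rangle$ of ternary operations are* multimorphisms *of a cost function $f$ if, respectively,*

$$f(\boldsymbol x\sqcap\boldsymbol y)+f(\boldsymbol x\sqcup\boldsymbol y)\le f(\boldsymbol x)+f(\boldsymbol y),\tag{1}$$

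$$f(\mathtt{Mj}^1(\boldsymbol x,\boldsymbol y,\boldsymbol z))+f(\mathtt{Mj}^2(\boldsymbol x,\boldsymbol y,\boldsymbol z))+f(\mathtt{Mn}^3(\boldsymbol x,\boldsymbol y,\boldsymbol z))\le f(\boldsymbol x)+f(\boldsymbol y)+f(\boldsymbol z)\tag{2}$$

*for all $\boldsymbol x,\boldsymbol y,\boldsymbol z\in\operatorname{dom} f$. A language* admits *a multimorphism if all its functions have it.*

If (1) and (2) hold for the terms $f_t$ of an instance, then they hold for the sum $f$. They also imply that each of the five operations is a *polymorphism* of each relation $\operatorname{dom} f_t$, that is, it maps tuples of the relation to a tuple of the relation.

A ternary operation $\mu$ is a *majority* operation if $\mu(a,a,b)=\mu(a,b,a)=\mu(b,a,a)=a$ for all $a,b$. We will use the following two results.

**Theorem 3** ([7, 9]). *Satisfiability of a CSP instance can be decided in polynomial time if its relations are listed explicitly and have a common majority polymorphism.*

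Here the majority operation may depend on the node, since one can pass to the disjoint union of the domains.

**Theorem 4** ([14]). *Let $\mathcal R$ be a family of subsets of a finite set $E$ that covers $E$ and is closed under $\cap$ and $\cup$. Let $\varphi:\mathcal R\to\mathbb R$ be given by a value oracle and satisfy $\varphi(X\cap Y)+\varphi(X\cup Y)\le\varphi(X)+\varphi(Y)$. Given the smallest member of $\mathcal R$ and, for each $e\in E$, the smallest member containing $e$, a minimiser of $\varphi$ can be found in strongly polynomial time.*

## 3 Our results

For each node $i$, split the two-element subsets of $D_i$ into two classes $M_i$ and $\overline M_i$. Write $M=(M_i)_{i\in V}$ and $\overline M=(\overline M_i)_{i\in V}$.

**Definition 5** ([12]).

- *Pair $\langle\sqcap,\sqcup\rangle$ is an* STP on $M$ *if, at each node $i$, we have $\{a\sqcap b,a\sqcup b\}=\{a,b\}$ for all $a,b\in D_i$, and both operations are commutative on each $\{a,b\}\in M_i$.*
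- *Triple $\langle \mathtt{Mj}^1,\mathtt{Mj}^2,\mathtt{Mn}^3\rangle$ is an* MJN on $\overline M$ *if, at each node $i$, each operation always returns one of its arguments, and the following holds whenever $\{a,b,c\}\in\overline M_i$: on input $(a,b,c)$, operations $\mathtt{Mj}^1$ and $\mathtt{Mj}^2$ return the label that occurs twice and $\mathtt{Mn}^3$ returns the label that occurs once.*

We give a new proof of the following result, which is Theorem 10 of [12].

**Theorem 6.** *Every language that admits an STP on $M$ and an MJN on $\overline M$ is tractable.*

Taking projections for the triple or for the pair recovers, respectively, the STP theorem of [5] and the MJN theorem of [6].

## 4 Algorithm

Fix an instance $f$ with multimorphisms as in Theorem 6. A *box* is a set $L=\prod_i L_i$ with $L_i\subseteq D_i$. All five operations return one of their arguments at each node, so they preserve every box. Define

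$$\operatorname{opt}(L)=\min_{\boldsymbol x\in L}f(\boldsymbol x),\qquad L[i\leftarrow a]=\{\boldsymbol x\in L\mid x_i=a\},$$

where $\min\varnothing=\infty$. Label $a$ is *live* at node $i$ in $L$ if $\operatorname{opt}(L[i\leftarrow a])<\infty$.

For distinct $a,b\in D_i$, draw an arc $a\to b$ if $a\sqcap b=a$ or $b\sqcap a=a$. There are two kinds of pairs $\{a,b\}$:

- A *commutative* pair, one with $a\sqcap b=b\sqcap a$, carries exactly one arc. On this pair $\sqcap$ and $\sqcup$ are the minimum and the maximum, with the tail of the arc as the smaller label.
- A *non-commutative* pair carries both arcs and belongs to $\overline M_i$. On this pair $\sqcap$ and $\sqcup$ are projections.

A *cycle* at node $i$ is a directed cycle in this graph on $D_i$, possibly of length two. It is *live* in $L$ if all its labels are. A box is *cyclic* if it has a live cycle at some node, and *acyclic* otherwise. A cycle that is live in a box is live in every larger box.

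### Stage 1: Testing feasibility

**Lemma 7.** *Given a box $L$, we can decide in polynomial time whether $\operatorname{opt}(L)<\infty$.*

Consequently, we can list the live labels of any box and find a live cycle if one exists. If $\operatorname{opt}(\mathcal D)=\infty$, we return an arbitrary assignment. Otherwise we set $L=\mathcal D$.

### Stage 2: Deleting labels from cycles

We shrink $L$ as follows.

---

1: **while** $L$ is cyclic **do**

2: $\quad$ set $K=L$

3: $\quad$ **for** each $j\in V$ in turn: **if** $K[j\leftarrow c]$ is cyclic for some $c\in D_j$, pick one such $c$ and set $K=K[j\leftarrow c]$

4: $\quad$ pick a node $k$, a cycle $C$ at $k$ that is live in $K$, and distinct labels $a,b\in C$

5: $\quad$ compute $\operatorname{opt}(K[k\leftarrow a])$ and $\operatorname{opt}(K[k\leftarrow b])$; swap $a$ and $b$ if the first is larger

6: $\quad$ delete $b$ from $L_k$

7: **end while**

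---

Line 3 keeps $K$ cyclic, so the choice in line 4 is possible.

**Lemma 8.** *After line 4, the following hold.*

*(a) Boxes $K[k\leftarrow a]$ and $K[k\leftarrow b]$ are acyclic and have finite optima.*

*(b) $\operatorname{opt}(L[k\leftarrow a])-\operatorname{opt}(L[k\leftarrow b])=\operatorname{opt}(K[k\leftarrow a])-\operatorname{opt}(K[k\leftarrow b])$.*

### Stage 3: Minimising over an acyclic box

**Lemma 9.** *Given an acyclic box $L$ with $\operatorname{opt}(L)<\infty$, we can find a minimiser of $f$ on $L$ in polynomial time.*

We apply this lemma to the box left by Stage 2 and return the result.

The three lemmas imply Theorem 6. By Lemma 8(a), line 5 can be carried out using Lemma 9. By Lemma 8(b), in line 6 we have $\operatorname{opt}(L[k\leftarrow a])\le\operatorname{opt}(L[k\leftarrow b])$, so deleting $b$ does not change $\operatorname{opt}(L)$. Hence the output minimises $f$ on $\mathcal D$. Each iteration takes polynomial time and deletes a label, so there are at most $\sum_i|D_i|$ iterations.

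## 5 Algorithm's correctness

### 5.1 Proof of Lemma 7

Define

$$\begin{aligned}
m(x,y,z)&=\big((x\sqcap y)\sqcup(y\sqcap z)\big)\sqcup(z\sqcap x),\\
\mu(x,y,z)&=\mathtt{Mj}^1\big(m(x,y,z),\,m(y,z,x),\,m(z,x,y)\big).
\end{aligned}$$

On a commutative pair, $m$ is the median, so all three arguments of $\mathtt{Mj}^1$ equal the majority label. On a non-commutative pair, $m$ is a projection, so these arguments are a cyclic shift of $(x,y,z)$. Such a pair lies in $\overline M_i$, so $\mathtt{Mj}^1$ again returns the majority label.

Thus $\mu$ is a majority operation. It is composed of polymorphisms of the relations $\operatorname{dom} f_t$ and $L_i$, so it is one itself, and Theorem 3 applies to these relations. ∎

### 5.2 Proof of Lemma 8

The main step is to show that fixing one node does not affect comparisons on a cycle that stays live.

**Proposition 10.** *Let $L$ be a box, let $j\ne k$ be nodes, and let $L'=L[j\leftarrow c]$. If a cycle $C$ at $k$ is live in $L'$, then $\operatorname{opt}(L[k\leftarrow a])-\operatorname{opt}(L'[k\leftarrow a])$ is the same for all $a\in C$.*

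*Proof.* For $a\in D_k$ and $d\in D_j$, let

$$g(a,d)=\min\{f(\boldsymbol x)\mid \boldsymbol x\in L,\ x_k=a,\ x_j=d\}.$$

Function $g$ satisfies (1) and (2): apply the inequalities for $f$ to assignments attaining the minima, and recall that the operations preserve $L$. We claim that if $a\to b$ in $D_k$, $u\to v$ in $D_j$, and at least one of $g(a,u)$, $g(b,v)$ is finite, then

$$g(a,u)+g(b,v)\le g(a,v)+g(b,u).\tag{3}$$

Put $p=(a,v)$ and $q=(b,u)$. We may assume that $g(p)$ and $g(q)$ are finite.

**Case 1** At least one of $\{a,b\}$, $\{u,v\}$ is commutative. On that pair $\sqcap$ returns the tail of the given arc for both orders of the arguments, and on the other pair it does so for at least one order. Hence $p\sqcap q$ or $q\sqcap p$ equals $(a,u)$. For the same order $\sqcup$ gives $(b,v)$, so (3) follows from (1).

**Case 2** Both pairs are non-commutative, so they lie in $\overline M_k$ and $\overline M_j$. Write $\{r,r'\}=\{(a,u),(b,v)\}$ with $g(r)<\infty$. The MJN maps $(p,q,r)$ to $(r,r,r')$, so (2) gives $2g(r)+g(r')\le g(p)+g(q)+g(r)$. Cancelling $g(r)$ gives (3).

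Since $C$ is live in $L'$, the value $g(a,c)=\operatorname{opt}(L'[k\leftarrow a])$ is finite for every $a\in C$. For $d\in D_j$ we can therefore define

$$h_d(a)=g(a,d)-g(a,c)\in\mathbb R\cup\{\infty\},\qquad a\in C.$$

If $c\to d$, then (3) with $(u,v)=(c,d)$ gives $h_d(b)\le h_d(a)$ for every arc $a\to b$ of $C$. If $d\to c$, then (3) with $(u,v)=(d,c)$ gives $h_d(a)\le h_d(b)$ for every such arc. In either case $h_d$ is monotone around a cycle, so it is constant. The remaining function $h_c$ is zero. Hence

$$\operatorname{opt}(L[k\leftarrow a])-\operatorname{opt}(L'[k\leftarrow a])=\min_{d\in D_j}h_d(a)$$

does not depend on $a\in C$. ∎

We now prove Lemma 8. Node $k$ has two live labels in $K$, so it was not fixed in line 3.

**(a)** When line 3 examined $k$, fixing $k$ to any label gave an acyclic box. Boxes $K[k\leftarrow a]$ and $K[k\leftarrow b]$ are contained in such boxes, so they are acyclic too. Their optima are finite because $C$ is live in $K$.

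**(b)** Box $K$ arises from $L$ by fixing nodes other than $k$, one at a time. Every intermediate box contains $K$, so $C$ is live in it. By Proposition 10, no step changes the difference between the optima for $x_k=a$ and $x_k=b$. ∎

### 5.3 Proof of Lemma 9

Remove from each $L_i$ the labels that are not live. This does not change $F=L\cap\operatorname{dom} f$. Any two labels of $L_i$ are joined by an arc and there is no cycle, so the arcs define a linear order on $L_i$ in which $\sqcap=\min$ and $\sqcup=\max$. By (1), $F$ is closed under $\min$ and $\max$, and $f$ is submodular on $F$.

Encode $\boldsymbol x\in F$ by the set $\{(i,a)\mid a\in L_i,\ a\le x_i\}$. This encoding is injective and turns $\min$ and $\max$ into $\cap$ and $\cup$. It remains to compute the sets required by Theorem 4.

If a box $L'\subseteq L$ meets $F$, then $F\cap L'$ is closed under $\min$ and so has a least point. The $j$-th component of this point is the least label live at $j$ in $L'$, which we can find by Lemma 7. Taking $L'=L$ gives the smallest member of the family. Taking $L'=\{\boldsymbol x\in L\mid x_i\ge a\}$, which meets $F$ because $a$ is live, gives the smallest member containing $(i,a)$. Theorem 4 now yields a minimiser. ∎
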